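\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\title{\bf The number of harmonic frames in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\noindent\bf Proof:}}{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
Let $H_{n,d}$ be the number of harmonic frames of $n$ distinct vectors for $\CC^d$, up to unitary equivalence, and let $h_{n,d}$ be the number of cyclic ones. Marshall and Waldron estimated $h_{n,d}$ for fixed $d$, with relative error $O(n^{-1+\epsilon})$. We give an exact formula for $h_{n,d}$ for all $n$ and $d$, and asymptotic formulas for both $h_{n,d}$ and $H_{n,d}$ which are uniform in $2\le d\le n-2$. For example,
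$$ h_{n,d}=\frac1{\varphi(n)}\binom nd\prod_{p|n}(1-p^{-d})\Bigl(1+O\Bigl(\frac{e^{-d/5}}n\Bigr)\Bigr),\qquad 4\le d\le \frac n2, $$
with an absolute constant. We find the optimal error term for $h_{n,d}$ throughout $2\le d\le n/2$. We also show that $\liminf_n h_{n,d}/H_{n,d}=1/(\zeta(2)\cdots\zeta(d))$. Thus the conjecture that most harmonic frames are cyclic holds for large $n$ when $d\le3$, and fails for every $d\ge4$.
\end{abstract}

\noindent{\bf AMS (MOS) Subject Classifications:} primary 42C15, 05A16; secondary 05C25, 11H06, 20K01.

\section{Introduction}

Choosing $d$ columns of the character table of an abelian group of order $n$ gives a tight frame of $n$ vectors for $\CC^d$. These {\it harmonic frames} are a basic source of tight frames in signal processing and in line packing problems (see \cite{W18}). Those coming from $\ZZ_n$ are called {\it cyclic}. Let $H_{n,d}$ count the harmonic frames of $n$ distinct vectors for $\CC^d$ up to unitary equivalence, and let $h_{n,d}$ count the cyclic ones.

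The computations of Hay and Waldron \cite{HW06} led to two conjectures: that $H_{n,d}$ grows roughly like $n^{d-1}$, and that cyclic frames are in the majority. Hirn \cite{H10} counted the frames when $n$ is prime, and Chien and Waldron \cite{CW11} studied which equivalences come from group automorphisms. The best general result that we know is due to Marshall and Waldron \cite{MW16}. Using Laurent's theorem on torsion points, they proved that for fixed $d\ge2$,
\begin{equation}\label{MW}
h_{n,d}=\frac{n^d}{d!\,\varphi(n)}\prod_{p|n}(1-p^{-d})\bigl(1+O_{d,\epsilon}(n^{-1+\epsilon})\bigr).
\end{equation}

We improve (\ref{MW}) in three ways. We obtain the optimal error term, uniformly in $d$ (Theorem \ref{main}). We count the noncyclic frames as well, which decides both conjectures (Theorem \ref{main} and Corollary \ref{majority}). Finally, we give an exact formula for $h_{n,d}$ for all $n$ and $d$ (Theorem \ref{exact}). The main ideas are as follows.
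\begin{itemize}
\item If no nontrivial automorphism of the group preserves the chosen columns, then the translations form a Carter subgroup of the symmetry group of the frame. By Vdovin's conjugacy theorem \cite{V09}, two such frames can only be equivalent via a group isomorphism. This takes the place of Laurent's theorem, and works for all groups and dimensions.
\item The remaining frames are few. We show this by Burnside counting, over $S_d$ when $d$ is small and over the automorphism group when $d$ is large.
\item The Gramian of a cyclic frame is a coloured circulant digraph, and Muzychuk \cite{M04} classified these up to isomorphism. We show that his criterion is invariant under the Fourier transform, so that it can be applied directly to the chosen columns.
\end{itemize}

Several of these ideas have antecedents. Reducing isomorphism to the conjugacy of regular subgroups is due to Babai \cite{B77}. It is used in \cite{DSV16} to count the Cayley digraphs of an abelian group asymptotically, with no restriction on the valency. Circulants fixed by no multiplier are treated in \cite{VZ23}, and regular abelian Carter subgroups in \cite{JS13}. Burnside counting is used for cyclic frames in \cite{MW16}, and for sublattices in \cite{HOR10}. Muzychuk \cite{M11} applied his criterion to the idempotents of cyclic codes over finite fields. Our exact formula also counts circulant digraphs, and it extends to all orders the method of Liskovets and P\"oschel \cite{LP00} for prime powers (see also \cite{GKLL15}).

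The asymptotic formulas for $d\le n/2$ are stated in \S3 and proved in \S4--\S6. The exact formula is in \S7. In \S8 we show that the error term is attained and find the proportion of cyclic frames. The range $d>n/2$ is treated in \S9.

\section{Harmonic frames}

Let $G$ be an abelian group of order $n$, written additively, with character group $\hat G$. The {\bf harmonic frame} given by a $d$--element subset $J\subset G$ is
$$ \Phi_J=(\xi|_J)_{\xi\in\hat G},\qquad \xi|_J\in\CC^J\cong\CC^d. $$
Two frames are {\bf unitarily equivalent} if a unitary map takes one to a reindexing of the other. This happens exactly when their Gramians agree after a reindexing. With $\hat f(\xi):=\sum_{x\in G}f(x)\xi(x)$, the Gramian of $\Phi_J$ has entries
\begin{equation}\label{gram}
\langle\xi|_J,\eta|_J\rangle=\hat1_J(\xi\eta^{-1}).
\end{equation}
The vectors of $\Phi_J$ are distinct exactly when $J$ generates $G$. In general, $\Phi_J$ consists of $[G:\langle J\rangle]$ copies of the frame given by $J\subset\langle J\rangle$.

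By a {\bf pair} we mean $(G,J)$, where $|G|=n$, $|J|=d$ and $J$ generates $G$. Two pairs are {\bf isomorphic} if a group isomorphism takes one subset to the other, and then their frames are unitarily equivalent. Let $M_{n,d}$ be the number of isomorphism classes of pairs, and $m_{n,d}$ the number with $G$ cyclic. A pair is {\bf rigid} if
$$ \Aut(G,J):=\{\alpha\in\Aut G:\alpha J=J\} $$
is trivial.

Throughout, $\sum_G$ runs over the isomorphism classes of abelian groups of order $n$. There are at most $n$ of these. We write $\Sur(G,R)$ for the number of surjective homomorphisms $G\to R$. The letter $p$ denotes a prime, and $\varphi,\mu,\tau,\sigma$ are the usual arithmetic functions. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript says otherwise.

\section{The number of harmonic frames}

Let $s_d(n)$ be the number of sublattices of index $n$ in $\ZZ^d$, and $c_d(n)$ the number with cyclic quotient. The following formulas are classical (see, e.g., \cite[Appendix A]{Ba97} and \cite{NS15}):
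\begin{align}
s_d(n)&=\sum_G\frac{\Sur(\ZZ^d,G)}{|\Aut G|}=\sum_{n_1\cdots n_d=n}n_2n_3^2\cdots n_d^{d-1}
=n^{d-1}\prod_{p^r\|n}\prod_{i=1}^r\frac{1-p^{1-d-i}}{1-p^{-i}},\label{sd}\\
c_d(n)&=\frac{\Sur(\ZZ^d,\ZZ_n)}{\varphi(n)}=\frac{n^d}{\varphi(n)}\prod_{p|n}(1-p^{-d}).\label{cd}
\end{align}
Since $\prod_{i\ge2}\zeta(i)<\infty$, we have $c_d(n)\asymp s_d(n)\asymp n^d/\varphi(n)$ for $d\ge2$. Our main terms are
$$ a_{n,d}:=\binom nd\frac{c_d(n)}{n^d},\qquad A_{n,d}:=\binom nd\frac{s_d(n)}{n^d}, $$
and both are $\asymp\binom nd/\varphi(n)$. To describe the error, put
$$ N:=\lceil n/4\rceil,\qquad T_{n,d}:=\sum_{j\ge1}\binom Nj\binom{2N}{d-2j}, $$
$$ \theta_{n,2}:=\frac{\tau(n)}{\sigma(n)},\qquad \theta_{n,3}:=\frac{\sigma(n)}{n^2},\qquad
\theta_{n,d}:=T_{n,d}\Big/\binom nd\quad(d\ge4). $$
When $4|n$, the number $T_{n,d}$ counts the $d$--element subsets of $\ZZ_n$ which contain an odd element and are preserved by the unit $1+n/2$.

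\begin{theorem}\label{main}
For $2\le d\le n/2$, with absolute implied constants,
$$ h_{n,d}=a_{n,d}\bigl(1+O(\theta_{n,d})\bigr),\qquad H_{n,d}=A_{n,d}\bigl(1+O(\theta_{n,d})\bigr). $$
\end{theorem}

The error term for $h_{n,d}$ is best possible in the whole range, and that for $H_{n,d}$ is best possible for $d\le\sqrt n$ (Proposition \ref{sharp}). We do not claim that the latter is optimal for larger $d$. Standard estimates give $\theta_{n,2}\ll_\epsilon n^{-1+\epsilon}$ and $\theta_{n,3}\ll(\log\log n)/n$. For $d\ge4$ we have the following.

\begin{lemma}\label{theta}
If $4\le d\le n/2$, then
$$ 2^{-d}\min(1,d^2/n)\ll\theta_{n,d}\ll e^{-d/5}/n. $$
If also $d\le\sqrt n$, then $\theta_{n,d}\asymp d^22^{-d}/n$.
\end{lemma}

\begin{proof}
Write $T=T_{n,d}$. The coefficient of $y^d$ in $(1+y)^{2N}(1+y^2)^N$ is $T+\binom{2N}d$. Each coefficient of $(1+y)^2(1+y^2)$ is at least the corresponding one of $(1+y/2)^4$, so $T+\binom{2N}d\ge2^{-d}\binom nd$. The term $j=1$ of $T$ shows that $\binom{2N}d\le\frac{4N}{d(d-1)}T$. This gives the lower bound.

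If $d\le\sqrt n$, then $(4N)^d/d!\ll\binom nd$, and so
$$ T\le\frac{(2N)^d}{d!}\sum_{j\ge1}\frac1{j!}\Bigl(\frac{d^2}{4N}\Bigr)^j\ll2^{-d}\frac{d^2}n\binom nd. $$
If $d>\sqrt n$, take $y=d/(n-d)\le1$. The largest term in the expansion of $(1+y)^n$ is $\binom ndy^d$, and $Ty^d\le(1+y)^{2N}(1+y^2)^N$. Hence
$$ \theta_{n,d}\le8(n+1)\Bigl(\frac{1+y^2}{(1+y)^2}\Bigr)^N\le8(n+1)\Bigl(1-\frac dn\Bigr)^N\ll ne^{-d/4}\ll\frac{e^{-d/5}}n, $$
as required.
\end{proof}

To prove Theorem \ref{main}, let $g_d(G)$ be the number of $d$--element subsets generating $G$, and put
$$ b_{n,d}:=\frac{g_d(\ZZ_n)}{\varphi(n)},\qquad B_{n,d}:=\sum_G\frac{g_d(G)}{|\Aut G|},\qquad E_{n,d}:=M_{n,d}-B_{n,d}. $$
The proof has three parts.
\begin{enumerate}
\item We show that $h_{n,d}$ and $H_{n,d}$ are within $E_{n,d}$ of $b_{n,d}$ and $B_{n,d}$ (Proposition \ref{sandwich}).
\item We replace $b_{n,d}$ and $B_{n,d}$ by $a_{n,d}$ and $A_{n,d}$ (Proposition \ref{mass}).
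\item We bound $E_{n,d}$ (Proposition \ref{Ebound}).
\end{enumerate}

\section{Carter subgroups and rigid frames}

A {\bf Carter subgroup} of a finite group is a nilpotent subgroup which is its own normaliser. We use the following theorem, which depends on the classification of finite simple groups.

\begin{theorem}[Vdovin \cite{V09}]\label{vdovin}
Any two Carter subgroups of a finite group are conjugate.
\end{theorem}

\begin{lemma}\label{rigid}
Rigid pairs which give unitarily equivalent frames are isomorphic.
\end{lemma}

\begin{proof}
For a pair $(G,J)$, let $X_J$ be the group of permutations of $\hat G$ which preserve the Gramian (\ref{gram}). It contains the group $C_G\cong\hat G$ of translations. The permutations of $\hat G$ which normalise $C_G$ are the maps $\xi\mapsto\eta\cdot(\xi\circ\alpha)$, with $\eta\in\hat G$ and $\alpha\in\Aut G$. Since $\hat1_J(\xi\circ\alpha)=\hat1_{\alpha J}(\xi)$, such a map lies in $X_J$ if and only if $\alpha J=J$. So if $(G,J)$ is rigid, then $C_G$ is a Carter subgroup of $X_J$.

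Now let $(G,J)$ and $(G',J')$ be rigid, and let $\psi:\hat G\to\hat G'$ be a bijection which matches their Gramians. Then $\psi^{-1}X_{J'}\psi=X_J$, so $\psi^{-1}C_{G'}\psi$ is also a Carter subgroup of $X_J$. By Theorem \ref{vdovin}, after composing $\psi$ with an element of $X_J$ we may assume that $\psi^{-1}C_{G'}\psi=C_G$. After composing with a translation we may also assume that $\psi(1)=1$. Then $\psi$ is a group isomorphism, so $\psi(\xi)=\xi\circ\alpha$ for an isomorphism $\alpha:G'\to G$. Therefore $\hat1_J(\xi)=\hat1_{J'}(\xi\circ\alpha)=\hat1_{\alpha J'}(\xi)$ for all $\xi$, and $J=\alpha J'$.
\end{proof}

\begin{proposition}\label{sandwich}
We have $|H_{n,d}-B_{n,d}|\le E_{n,d}$ and $|h_{n,d}-b_{n,d}|\le E_{n,d}$.
\end{proposition}

\begin{proof}
By the orbit--stabiliser theorem, $E_{n,d}$ is the sum of $1-|\Aut(G,J)|^{-1}$ over the isomorphism classes of pairs. So at most $2E_{n,d}$ classes are not rigid. By Lemma \ref{rigid},
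$$ B_{n,d}-E_{n,d}=M_{n,d}-2E_{n,d}\le H_{n,d}\le M_{n,d}=B_{n,d}+E_{n,d}. $$
The same argument for cyclic pairs gives $|h_{n,d}-b_{n,d}|\le m_{n,d}-b_{n,d}\le E_{n,d}$.
\end{proof}

\section{Counting the generating sets}

Let $\nu(n):=\sum_G1/|\Aut G|$. As $k\to\infty$ we have $\Sur(\ZZ^k,G)/n^k\to1$. So (\ref{sd}) gives $\nu(n)=\lim_k s_k(n)/n^k\asymp1/\varphi(n)$. The next identity is familiar from the work of Cohen and Lenstra \cite{CL84}.

\begin{lemma}\label{moment}
If $R$ is an abelian group whose order divides $n$, then
$$ \sum_G\frac{\Sur(G,R)}{|\Aut G|}=\nu\Bigl(\frac n{|R|}\Bigr)\ll\frac{|R|}{\varphi(n)}. $$
\end{lemma}

\begin{proof}
Count in two ways the choices of a sublattice $L\subset\ZZ^k$ of index $n$ together with a surjection $\ZZ^k/L\to R$. This gives
$$ \sum_G\frac{\Sur(\ZZ^k,G)\Sur(G,R)}{|\Aut G|}=\Sur(\ZZ^k,R)\,s_k(n/|R|). $$
Divide by $n^k$ and let $k\to\infty$. The bound follows from $\varphi(n)\le j\varphi(n/j)$ for $j|n$.
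\end{proof}

\begin{proposition}\label{mass}
For $2\le d\le n/2$, we have
$$ 0\le b_{n,d}-a_{n,d}\le B_{n,d}-A_{n,d}\ll\frac{\theta_{n,d}}{\varphi(n)}\binom nd. $$
\end{proposition}

\begin{proof}
Choose $x\in G^d$ uniformly at random, and enlarge the set of its entries to a $d$--element set $J$ by adding new elements uniformly at random. By symmetry, $J$ is uniformly distributed. So
\begin{equation}\label{Delta}
\Delta(G):=\frac{g_d(G)}{\binom nd}-\frac{\Sur(\ZZ^d,G)}{n^d}=\Pr(\hbox{$J$ generates $G$, but $x$ does not})\ge0.
\end{equation}
We have $B_{n,d}-A_{n,d}=\binom nd\sum_G\Delta(G)/|\Aut G|$, and $b_{n,d}-a_{n,d}$ is the term with $G=\ZZ_n$. This proves the first two inequalities.

In the event (\ref{Delta}), $x$ has a repeated entry and its entries lie in a subgroup of some prime index $p$. For a given subgroup this has probability at most $p^{-d}\min(1,d^2p/n)$. There are $\Sur(G,\ZZ_p)/(p-1)$ subgroups of index $p$, so Lemma \ref{moment} gives
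$$ \sum_G\frac{\Delta(G)}{|\Aut G|}\ll\frac{\min(1,d^2/n)}{\varphi(n)}\sum_{p|n}p^{1-d}. $$
For $d\ge3$ the last sum is $O(2^{-d})$, and we use Lemma \ref{theta}, or $\theta_{n,3}\ge1/n$. For $d=2$, suppose that $n$ has $k$ distinct prime factors. The sum is at most $k$, and $\sigma(n)/n\le k+1$. Since $k(k+1)\ll2^k\le\tau(n)$, we get $k/n\ll\theta_{n,2}$.
\end{proof}

\section{Counting the nonrigid frames}

We estimate $E_{n,d}$ in two ways. The first is suited to bounded $d$.

\begin{lemma}\label{smalld}
For $d\ge2$, we have $E_{n,d}\ll_d\sum_{m|n}s_{d-1}(m)$.
\end{lemma}

\begin{proof}
Let $V=\ZZ^d$. The isomorphism classes of pairs with an ordering of $J$ correspond to the sublattices $L\subset V$ of index $n$ for which the standard basis vectors are distinct in $V/L$. There are $d!B_{n,d}$ of these, and they form $M_{n,d}$ orbits under $S_d$. By Burnside's lemma, it suffices to bound the number of sublattices of index $n$ preserved by a given permutation $\pi\ne1$.

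Suppose that $\pi$ has order $\ell$ and has $d-\rho$ cycles, so that $1\le\rho\le d-1$. The lattice $V_0$ of fixed vectors has rank $d-\rho$, and $V_1=V/V_0$ is free of rank $\rho$. For an invariant $L$, let $L_0=L\cap V_0$ and let $L_1$ be the image of $L$ in $V_1$. Then $[V_0:L_0][V_1:L_1]=n$.

Given $L_0$ and $L_1$, the lattice $L$ is determined by the homomorphism $L_1\to V/L_0$ which sends each element to its preimage in $L/L_0$. This map commutes with $\pi$. The difference $\psi$ of two such maps takes values in $V_0/L_0$, and so $\psi\pi=\psi$. Since $1+\pi+\cdots+\pi^{\ell-1}$ annihilates $V_1$, we get $\ell\psi=0$. This leaves at most $\ell^{\rho(d-\rho)}$ choices for $\psi$.

Thus the number of invariant sublattices is $\ll_d(s_\rho*s_{d-\rho})(n)$, where $*$ is Dirichlet convolution. By (\ref{sd}), $s_k$ is the convolution of the functions $m\mapsto m^j$, $0\le j<k$. Raising the exponents $1,\ldots,\rho-1$ in $s_\rho$ to $d-\rho,\ldots,d-2$ shows that $s_\rho*s_{d-\rho}\le1*s_{d-1}$.
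\end{proof}

For large $d$, we apply Burnside's lemma to $\Aut G$ instead. Let $\Fix(\alpha)$ be the number of generating $d$--element subsets preserved by $\alpha$. Then
\begin{equation}\label{burnside}
E_{n,d}=\sum_G\frac1{|\Aut G|}\sum_{1\ne\alpha\in\Aut G}\Fix(\alpha).
\end{equation}
Define the {\bf index} of $\alpha$ to be $|(\alpha-1)G|$. An automorphism of index $i$ has $n/i$ fixed points. Let $W(G,i)$ be the number of automorphisms of index $i$.

\begin{lemma}\label{weights}
For $i|n$, we have $\sum_GW(G,i)/|\Aut G|\ll i^4/\varphi(n)$.
\end{lemma}

\begin{proof}
Fix an abelian group $Q$ of order $i$. By duality, there are as many injections $Q\to G$ as surjections $G\to Q$. So $G$ has $\Sur(G,Q)^2/|\Aut Q|$ endomorphisms with image isomorphic to $Q$.

An ordered choice of two surjections $G\to Q$ is the same as a surjection onto a subgroup $R\subset Q\times Q$ which projects onto both factors. By Goursat's lemma, the number of such $R$ is
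$$ \sum_S\frac{\Sur(Q,S)^2}{|\Aut S|}=|\End Q|, $$
where $S$ runs over the isomorphism classes of quotients of $Q$. Since $|R|\le i^2$, Lemma \ref{moment} gives
$$ \sum_G\frac{\Sur(G,Q)^2}{|\Aut G||\Aut Q|}\ll\frac{|\End Q|}{|\Aut Q|}\,\frac{i^2}{\varphi(n)}. $$
If $Q$ is the direct sum of $r_{p,j}$ copies of each $\ZZ_{p^j}$, then (see \cite{HR07})
$$ \frac{|\Aut Q|}{|\End Q|}=\prod_{p,j}\prod_{k=1}^{r_{p,j}}(1-p^{-k})\ge2^{-\sum r_{p,j}}\ge\frac1i. $$
There are at most $i$ choices for $Q$, and the lemma follows.
\end{proof}

\begin{lemma}\label{fix}
If $26\le d\le n/2$ and $\alpha$ has index $i\ge2$, then $\Fix(\alpha)\ll i^{-6}T_{n,d}$.
\end{lemma}

\begin{proof}
A set counted by $\Fix(\alpha)$ is a union of cycles of $\alpha$. Since it generates $G$, at least one of these cycles is nontrivial.

Suppose that $i=2$, and $(\alpha-1)G=\{0,z\}$. Then $\alpha z\in\{z,0\}$, so $\alpha z=z$. Hence $\alpha$ has $n/2$ fixed points and $n/4$ cycles $\{x,x+z\}$, and $\Fix(\alpha)\le T_{n,d}$.

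Now let $i\ge3$. For $y>0$ and $\ell\ge2$ we have $1+y^\ell\le(1+y^2)^{\ell/2}$. The generating function for unions of cycles therefore gives
\begin{equation}\label{saddle}
\Fix(\alpha)\le y^{-d}(1+y)^{n/i}\bigl((1+y^2)^{(n-n/i)/2}-1\bigr),\qquad y>0.
\end{equation}

{\it Case 1: $d\le n^{1/4}$.} Put $\lambda=\min(i,n^{1/4})$, so that $\lambda\ge3$ and $i\le\lambda^4$. Take $y=\lambda d/n$. Then $(1+y)^{n/i}\le e^d$. Also $ny^2\le1$, so the last factor of (\ref{saddle}) is at most $ny^2$. By Stirling's formula and Lemma \ref{theta},
$$ \Fix(\alpha)\le\lambda^{2-d}\Bigl(\frac{en}d\Bigr)^d\frac{d^2}n\ll\sqrt d\,\Bigl(\frac2\lambda\Bigr)^{d-2}T_{n,d}. $$
Finally, $\sqrt d\,(2/\lambda)^{d-2}\le\sqrt d\,(2/3)^{d-26}(2/\lambda)^{24}\ll i^{-6}$.

{\it Case 2: $d>n^{1/4}$.} Since $d\le2N$, we can choose $y\in(0,1]$ so that the binomial random variables
$$ U\sim{\rm Bin}\Bigl(2N,\frac y{1+y}\Bigr),\qquad V\sim{\rm Bin}\Bigl(N,\frac{y^2}{1+y^2}\Bigr) $$
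satisfy $\mathbb EU+2\,\mathbb EV=d$. Then $y\ge d/(4N)\ge1/n$ and $\mathbb EU\ge d/2$. Let $j=\lceil\mathbb EV\rceil$. Then $1\le j\le N$ and $0\le d-2j\le2N$, and both $j$ and $d-2j$ are within $2$ of the means of $V$ and $U$ respectively.

Each distribution has a mode within $1$ of its mean, which has probability at least $1/(n+1)$. The ratios of consecutive probabilities lie between $n^{-3}$ and $n^3$. Hence, with $Z=y^{-d}(1+y)^{2N}(1+y^2)^N$,
$$ T_{n,d}\ge\binom Nj\binom{2N}{d-2j}=Z\Pr(V=j)\Pr(U=d-2j)\ge Zn^{-O(1)}. $$
On the other hand, $(1+y^2)/(1+y)^2\le1-y/2$ and $N-n/(2i)\ge N/3$. So (\ref{saddle}) gives
$$ \Fix(\alpha)\le Z\Bigl(\frac{1+y^2}{(1+y)^2}\Bigr)^{N-n/(2i)}\le Ze^{-Ny/6}\le Ze^{-d/24}. $$
As $d>n^{1/4}$, it follows that $\Fix(\alpha)\ll n^{-6}T_{n,d}\le i^{-6}T_{n,d}$.
\end{proof}

\begin{proposition}\label{Ebound}
For $2\le d\le n/2$, we have $E_{n,d}\ll\theta_{n,d}\binom nd/\varphi(n)$.
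\end{proposition}

\begin{proof}
For $d\ge26$, Lemmas \ref{weights} and \ref{fix} applied to (\ref{burnside}) give
$$ E_{n,d}\ll\frac{T_{n,d}}{\varphi(n)}\sum_{i|n}i^{-2}\ll\frac{T_{n,d}}{\varphi(n)}. $$
For $d\le25$ we use Lemma \ref{smalld}, together with $\binom nd\asymp n^d$ and $\sigma(n)\varphi(n)\asymp n^2$. The sum $\sum_{m|n}s_{d-1}(m)$ equals $\tau(n)$ when $d=2$. When $d=3$ it is $\sum_{m|n}\sigma(m)\le\sigma(n)^2/n$, because $\sigma(m)/m\le\sigma(n)/n$. When $d\ge4$ it is
$$ \ll\sum_{m|n}\frac{m^{d-1}}{\varphi(m)}\le\frac n{\varphi(n)}\sum_{m|n}m^{d-2}\ll\frac{n^{d-1}}{\varphi(n)}, $$
while $\theta_{n,d}\gg1/n$ by Lemma \ref{theta}. In each case we get the stated bound.
\end{proof}

Propositions \ref{sandwich}, \ref{mass} and \ref{Ebound} together prove Theorem \ref{main}.

\section{An exact formula for the number of cyclic frames}

We first recall the keys and generalised multipliers of \cite{M04}. Let $n>1$. Indices $(p,i)$ run over the prime powers $p^i>1$ which divide $n$. A {\bf key} is an array of integers $k=(k_{p,i})$ such that $0\le k_{p,i}<i$ and $k_{p,i}$ is nondecreasing in $i$. For $m|n$, put
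$$ \beta_k(m):=\prod_{p^i\|m}p^{k_{p,i}}. $$
If $x\in\ZZ_n$ has order $m$, then its {\bf $k$--cell} is its coset modulo the subgroup of order $\beta_k(m)$. All elements of this cell have order $m$.

A function $f$ on $\ZZ_n$ is {\bf $k$--periodic} if it is constant on $k$--cells. Equivalently, for each $(p,i)$, we have $f(x+z)=f(x)$ whenever $p^i\|\ord(x)$ and $p^{k_{p,i}}z=0$. So the keys for which $f$ is periodic are closed under entrywise maxima. The largest one is the {\bf key of $f$}, denoted by $k(f)$. We apply these terms to sets via their indicator functions.

Let $\Gamma_k$ be the multiplicative group of arrays $u=(u_{p,i})$ with
$$ u_{p,i}\in\ZZ_{p^i}^*,\qquad u_{p,i}\equiv u_{p,i-1}\pmod{p^{\,i-1-k_{p,i}}}\quad(i\ge2). $$
For $m|n$, define $u_m\in\ZZ_m^*$ by $u_m\equiv u_{p,i}\pmod{p^i}$ for $p^i\|m$. Then $\Gamma_k$ acts on $\ZZ_n$ by $ux:=u_{\ord(x)}x$. This action preserves orders, and it permutes the $l$--cells for every key $l$. In particular, it preserves the keys of functions and the property of generating $\ZZ_n$.

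Let $\Cay(\ZZ_n,S)$ be the digraph with an arc from $y$ to $x$ whenever $x-y\in S$.

\begin{theorem}[Muzychuk \cite{M04}]\label{muz}
Let $S,S'$ be nonempty subsets of $\ZZ_n\setminus\{0\}$. Then $\Cay(\ZZ_n,S)\cong\Cay(\ZZ_n,S')$ if and only if $S'=uS$ for some $u\in\Gamma_{k(S)}$.
\end{theorem}

See also the exposition in \cite[\S2]{KS25}. In these sources $u$ acts on the $p$--adic digits of each component $\ZZ_{p^r}$, by $\sum_jx_jp^j\mapsto\sum_ju_{p,r-j}x_jp^j$. This permutes the $k$--cells in the same way as our action, because $u_{p,j}\equiv u_{p,i}\pmod{p^{j-k_{p,i}}}$ for $k_{p,i}<j\le i$.

We now recast the criterion in a self-dual form. Say that $g$ is a {\bf twist} of $f$ if there are subgroups $P\subset Q\subset\ZZ_n$ and units $v,w\in\ZZ_n^*$, with $v\equiv w\pmod{[Q:P]}$, such that
\begin{equation}\label{twist}
f(x)=f_1(x)+f_2(x),\qquad g(x)=f_1(vx)+f_2(wx),
\end{equation}
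where $f_1$ vanishes outside $Q$, and $f_2$ is constant on the cosets of $P$.

\begin{lemma}\label{threeway}
For $f,g:\ZZ_n\to\CC$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a permutation $\psi$ of $\ZZ_n$ with $g(x-y)=f(\psi x-\psi y)$ for all $x,y$.
\item[(b)] $g=f\circ u$ for some $u\in\Gamma_{k(f)}$.
\item[(c)] $g$ is obtained from $f$ by a finite sequence of twists.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). This is the coloured form of Muzychuk's theorem, which we deduce from the form stated above. The functions $f$ and $g$ have the same set of values, and we may relabel these as $1,\ldots,s$. Take a prime $q>n^2$, and let
$$ S_f=\{(x,f(x)):x\in\ZZ_n\}\subset\ZZ_n\oplus\ZZ_q\cong\ZZ_{nq}. $$
The map $(x,t)\mapsto(\psi x,t)$ is an isomorphism $\Cay(\ZZ_{nq},S_g)\to\Cay(\ZZ_{nq},S_f)$. The key of $S_f$ is $k(f)$, with the extra entry $k_{q,1}=0$. So Theorem \ref{muz} gives $S_g=(u,w)S_f$ for some $u\in\Gamma_{k(f)}$ and $w\in\ZZ_q^*$. Now $w$ preserves $\{1,\ldots,s\}\subset\ZZ_q$, and $s^2<q$. This forces $w=1$, and so $g=f\circ u^{-1}$.

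(b)$\Rightarrow$(c). Let $k=k(f)$, and fix $(p,i)$ with $p^r\|n$. Let $w\in\ZZ_n^*$ be congruent to $1$ modulo $p^{\,i-1-k_{p,i}}n/p^r$. Consider the element $u\in\Gamma_k$ with $u_{p,j}=w$ for $j\ge i$, and all other entries $1$. Such elements generate $\Gamma_k$, as one sees by taking ratios of consecutive entries. Since $\Gamma_k$ preserves keys, it suffices to treat this $u$.

Let $Q$ be the subgroup of elements whose order is not divisible by $p^i$, and let $P$ be the subgroup of order $p^{k_{p,i}}$. Then $P\subset Q$ and $w\equiv1\pmod{[Q:P]}$. Put $f_1=f1_Q$ and $f_2=f-f_1$. Since $k_{p,j}\ge k_{p,i}$ for $j\ge i$, the function $f_2$ is constant on the cosets of $P$. Finally, $f(ux)=f_1(x)+f_2(wx)$, which is a twist of $f$.

(c)$\Rightarrow$(a). It suffices to treat the twist (\ref{twist}). Fix coset representatives $t$ for $Q$, and define a permutation by $\psi(t+z)=wt+vz$, $z\in Q$. Then $\psi x\equiv wx\pmod P$, so $f_2(\psi x-\psi y)=f_2(w(x-y))$. If $x-y\in Q$, then $\psi x-\psi y=v(x-y)$. Otherwise neither $\psi x-\psi y$ nor $v(x-y)$ lies in $Q$. In both cases $f_1(\psi x-\psi y)=f_1(v(x-y))$, which gives (a).
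\end{proof}

\begin{proposition}\label{classify}
For nonempty $J,K\subset\ZZ_n$, the following are equivalent.
\begin{enumerate}
\item The frames $\Phi_J$ and $\Phi_K$ are unitarily equivalent.
\item The digraphs $\Cay(\ZZ_n,J)$ and $\Cay(\ZZ_n,K)$, with loops allowed, are isomorphic.
\item $K=uJ$ for some $u\in\Gamma_{k(J)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\xi\in\ZZ_n$ with the character $x\mapsto\exp(2\pi\sqrt{-1}\,\xi x/n)$. The Fourier transform of (\ref{twist}) is
$$ \hat f=\hat f_2+\hat f_1,\qquad \hat g(\xi)=\hat f_2(w^{-1}\xi)+\hat f_1(v^{-1}\xi). $$
Here $\hat f_2$ vanishes outside the annihilator $P^\perp$, and $\hat f_1$ is constant on the cosets of $Q^\perp\subset P^\perp$. Since $[P^\perp:Q^\perp]=[Q:P]$, we see that $\hat g$ is a twist of $\hat f$. The same applies to the inverse transform. Hence condition (c) of Lemma \ref{threeway} holds for $\hat1_J,\hat1_K$ if and only if it holds for $1_J,1_K$.

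By (\ref{gram}), statement 1 is condition (a) for $\hat1_J,\hat1_K$. Statements 2 and 3 are conditions (a) and (b) for $1_J,1_K$. So Lemma \ref{threeway} gives the result.
\end{proof}

Let $\partial k$ be the set of indices $(p,i)$ for which increasing $k_{p,i}$ by $1$ gives another key. For $S\subset\partial k$, let $k^S$ be the key obtained by increasing all the entries indexed by $S$. For $u\in\Gamma_k$ and $m|n$, define
$$ \ell_m=\ell_m(k,S,u):=\beta\cdot\bigl(\hbox{the order of $u_m$ in $\ZZ_{m/\beta}^*$}\bigr),\qquad\beta=\beta_{k^S}(m). $$

\begin{theorem}\label{exact}
For every $n>1$,
$$ \sum_{d=1}^nh_{n,d}\,t^d=\sum_{k\ {\rm a\ key}}\ \sum_{S\subset\partial k}\frac{(-1)^{|S|}}{|\Gamma_k|}\sum_{u\in\Gamma_k}\ \sum_{n'|n}\mu\Bigl(\frac n{n'}\Bigr)\prod_{m|n'}\bigl(1+t^{\ell_m}\bigr)^{\varphi(m)/\ell_m}. $$
\end{theorem}

\begin{proof}
By Proposition \ref{classify}, $h_{n,d}$ is the sum over $k$ of the number of $\Gamma_k$--orbits of generating $d$--element sets with key $k$.

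Suppose that a set has key $l\ge k$, with $l\ne k$. Choose $p$ for which some entry differs, and take the largest $i$ with $k_{p,i}<l_{p,i}$. Then $(p,i)\in\partial k$, and the set is $k^{\{(p,i)\}}$--periodic. So a $k$--periodic set has key $k$ exactly when it is not $k^S$--periodic for any one-element $S\subset\partial k$. The family of $k^S$--periodic sets is stable under $\Gamma_k$. By inclusion--exclusion, the required number of orbits is
$$ \sum_{S\subset\partial k}(-1)^{|S|}\cdot\#\{\hbox{$\Gamma_k$--orbits of $k^S$--periodic generating $d$--element sets}\}. $$

We count these orbits by Burnside's lemma. The $k^S$--cells of elements of order $m$ have size $\beta=\beta_{k^S}(m)$, and they correspond to the generators of $\ZZ_{m/\beta}$. An element $u\in\Gamma_k$ acts on them as multiplication by $u_m$. Its cycles therefore partition the elements of order $m$ into $\varphi(m)/\ell_m$ blocks of size $\ell_m$. A set is $k^S$--periodic and preserved by $u$ exactly when it is a union of blocks. The product over $m|n'$ enumerates such sets inside the subgroup of order $n'$. M\"obius inversion then selects those which generate $\ZZ_n$.
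\end{proof}

By Proposition \ref{classify}, Theorem \ref{exact} also counts the connected circulant digraphs of order $n$ and valency $d$, with loops allowed.

\section{Some examples}

\begin{example}\label{sqfree}\rm
Suppose that $n$ is squarefree or twice a squarefree number. Then every $u\in\Gamma_k$ acts as multiplication by a single unit, and so $h_{n,d}=m_{n,d}$ for all $d$. This is the analogue for frames of Muzychuk's theorem on \'Ad\'am's conjecture \cite{M97}.
\end{example}

\begin{example}\rm
For $n=8$ there are five keys. For all but $(0,0,1)$, each element of $\Gamma_k$ permutes the $k$--cells as a unit does. A set has key $(0,0,1)$ when its odd part is $\{1,5\}$ or $\{3,7\}$, and it contains exactly one of $2$ and $6$. These four choices form two orbits under $\ZZ_8^*$, but only one under $\Gamma_k$. The elements $0$ and $4$ can be included freely, so
$$ \sum_d(m_{8,d}-h_{8,d})\,t^d=t^3(1+t)^2. $$
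This agrees with the values $m_{8,3}=17$ and $h_{8,3}=16$ in \cite{MW16}. The exceptional equivalence there, between $\{1,2,5\}$ and $\{1,5,6\}$, is the counterexample of Elspas and Turner \cite{ET70} to \'Ad\'am's conjecture.
\end{example}

We next show that the error term of Theorem \ref{main} is attained.

\begin{proposition}\label{sharp}
Let $p$ be an odd prime and $d\le n/2$. We have $h_{n,d}/a_{n,d}-1\gg\theta_{n,d}$ in each of the following cases:
\begin{enumerate}
\item $d=2,3$, and $n$ is an odd squarefree multiple of $3$;
\item $n=2p$ and $4\le d\le\sqrt n$;
\item $n=4p$ and $4\le d\le n/2$.
\end{enumerate}
In the first two cases, $H_{n,d}=h_{n,d}$ and $A_{n,d}=a_{n,d}$.
\end{proposition}

\begin{proof}
The last assertion holds because abelian groups of squarefree order are cyclic. By Example \ref{sqfree} and Burnside's lemma, in all three cases
$$ h_{n,d}-a_{n,d}=\frac1{\varphi(n)}\Bigl(\binom nd\Delta(\ZZ_n)+\sum_{1\ne w\in\ZZ_n^*}\Fix(w)\Bigr), $$
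and all the terms on the right are nonnegative.

1. For $m|n$ with $m<n$, let $w$ be the unit which is $1$ modulo $m$ and $-1$ modulo $n/m$. For $d=2$, it preserves the $\varphi(n)/2$ sets $\{x,wx\}$ with $x$ a unit. For $d=3$, it preserves the sets $\{x,wx,y\}$ where $x$ is a unit modulo $n/m$, $y\equiv0\pmod{n/m}$, and $x,y$ generate modulo $m$. There are $\varphi(n)\sigma(m)/2$ of these, by (\ref{cd}). Hence
$$ h_{n,2}-a_{n,2}\ge\frac{\tau(n)-1}2,\qquad h_{n,3}-a_{n,3}\ge\frac12\sum_{m|(n/3)}\sigma(m)\gg\frac{\sigma(n)^2}n. $$
These are of order $a_{n,2}\theta_{n,2}$ and $a_{n,3}\theta_{n,3}$.

2. In (\ref{Delta}), the probability that all entries of $x$ are even and that one is repeated is $\gg2^{-d}d^2/n$. Given this, the first element added to form $J$ is odd with probability at least $1/2$, and then $J$ generates $\ZZ_n$. So $\Delta(\ZZ_n)\gg\theta_{n,d}$ by Lemma \ref{theta}.

3. The unit $1+n/2$ preserves $T_{n,d}$ sets which are not contained in $2\ZZ_n$. At most one of them lies in $p\ZZ_n$, so $\Fix(1+n/2)\ge T_{n,d}-1\gg T_{n,d}$.
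\end{proof}

Theorem \ref{main} shows that $H_{n,d}\asymp_dn^d/\varphi(n)$ for fixed $d\ge2$ and large $n$, which is a precise form of the first conjecture of \cite{HW06}. It also decides the second.

\begin{corollary}\label{majority}
As $n\to\infty$, uniformly for $2\le d\le n/2$,
$$ \frac{h_{n,d}}{H_{n,d}}=\prod_{p^r\|n}\prod_{i=2}^r\frac{1-p^{-i}}{1-p^{1-d-i}}+O(\theta_{n,d}). $$
For fixed $d\ge2$, we have
$$ \liminf_{n\to\infty}\frac{h_{n,d}}{H_{n,d}}=\frac1{\zeta(2)\zeta(3)\cdots\zeta(d)}. $$
So cyclic frames are in the majority for all large $n$ when $d=2,3$. For each $d\ge4$, they are in the minority for infinitely many $n$.
\end{corollary}

\begin{proof}
The product is $c_d(n)/s_d(n)$, so the first formula follows from Theorem \ref{main}. Every factor is less than $1$, and the product over all $i\ge2$ telescopes to $\prod_{i=2}^d(1-p^{-i})$. This gives the lower bound for the limit inferior, and it is approached along $n=j!$. Its values for $d=2,3,4$ are $0.607\ldots$, $0.505\ldots$ and $0.467\ldots$, and it decreases with $d$.
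\end{proof}

\section{Harmonic frames with $d>n/2$}

The remaining dimensions are reached by taking complements. We set $h_{m,d}=H_{m,d}=0$ for $m<d$. Clearly $h_{n,1}=H_{n,1}=h_{n,n}=H_{n,n}=1$.

\begin{theorem}
For $1\le d<n/2$, we have
\begin{equation}\label{complement}
h_{n,n-d}=\sum_{m|n}h_{m,d},\qquad H_{n,n-d}=\sum_{m|n}H_{m,d}.
\end{equation}
In particular, $h_{n,n-1}=H_{n,n-1}=\tau(n)$ for $n\ge3$. Uniformly for $2\le d<n/2$,
$$ H_{n,n-d}=\binom nd\frac1{n^d}\Bigl(\sum_{m|n}s_d(m)\Bigr)\bigl(1+O_\epsilon(n^{-1+\epsilon})\bigr), $$
and the same holds for $h_{n,n-d}$ with $c_d$ in place of $s_d$.
\end{theorem}

\begin{proof}
Every subset of $G$ with $n-d>n/2$ elements generates $G$. The Gramians of $\Phi_J$ and $\Phi_{G\setminus J}$ sum to $nI$. So $H_{n,n-d}$ counts the frames $\Phi_J$ with $|J|=d$, where $J$ need not generate. Such a frame consists of $n/m$ copies of a harmonic frame of $m=|\langle J\rangle|$ distinct vectors. Every abelian group of order $m|n$ embeds in one of order $n$, and the latter can be taken cyclic if the former is. This proves (\ref{complement}).

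The main term is $\gg\binom nd/n$, and $\tau(n)\ll_\epsilon n^\epsilon$. So it suffices to show that, for each $m|n$,
\begin{equation}\label{each}
H_{m,d}-\binom nd\frac{s_d(m)}{n^d}\ll_\epsilon\binom ndn^{-2+\epsilon}.
\end{equation}
For $m=n$ this follows from Theorem \ref{main}. Let $m\le n/2$, and put $D=\binom nd(m/n)^d$. Then $D(1-d^2/m)\le\binom md\le D$, and $s_d(m)/m^d\ll_\epsilon m^{-1+\epsilon}$.

If $m\ge2d$, then Theorem \ref{main} shows that the left side of (\ref{each}) is $O_\epsilon(Dd^2m^{-2+\epsilon})$. If $m<2d$, then both of its terms are $O(mD)=O(Dd^3m^{-2})$, since $H_{m,d}\le m\binom md$. In either case (\ref{each}) follows, because
$$ Dd^3m^{-2}\le\binom ndn^{-2}d^32^{2-d}\ll\binom ndn^{-2}. $$
The proof for $h_{n,n-d}$ is the same.
\end{proof}

\end{document}
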